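\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\OF{{\mathcal O}}
\def\cond{{\rm cond}}
\def\gam{\gamma}
\def\GL{{\rm GL}}
\def\Ind{{\rm Ind}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title{Test vectors for two principal series : a proof by restriction to the Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $G=\GL_2(F)$, where $F/\Q_p$ is a finite extension. Write $\OF$ for the integers of $F$ and $\pi$ for a uniformizer. For $i=1,2,3$ consider an infinite dimensional irreducible admissible representation $V_i$ of $G$, with central character $\omega_i$, conductor $n_i$ and new vector $v_i$, and assume throughout that
$$\omega_1\omega_2\omega_3=1.$$
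We take $V_1$ and $V_2$ to be principal series, induced from the upper triangular subgroup $B$:
$$V_i=\Ind_B^G\chi_i,\qquad
\chi_i\begin{pmatrix}a&b\\0&d\end{pmatrix}=\mu_i(a)\mu'_i(d),\qquad
\mu'_i\mu_i^{-1}\neq|\cdot|^{\pm1}\qquad(i=1,2).$$

\begin{theo}[Prasad \cite{P}]\label{prasad}
Up to a scalar, $V_1\otimes V_2\otimes V_3$ carries exactly one non-zero $G$-invariant linear form $\ell$.
\end{theo}

A {\it test vector} is a vector on which $\ell$ does not vanish. Prasad showed that $v_1\otimes v_2\otimes v_3$ is one when $n_1=n_2=n_3=0$ \cite[Theorem 1.3]{P}. Gross and Prasad noticed that this fails when $n_1=n_2=0<n_3$, and proposed to translate one of the new vectors \cite[Remark 7.5]{GP}. Dimitrov and Nyssen carried this out with the powers of $\gam=\left(\begin{smallmatrix}\pi^{-1}&0\\0&1\end{smallmatrix}\right)$. Their result involves the contragredient $\widetilde{V_3}$ of $V_3$ and the representation
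$$J=\Ind_B^G\bigl(\chi_1\chi_2\delta^{\frac12}\bigr),\qquad\text{where }\
\delta\begin{pmatrix}a&b\\0&d\end{pmatrix}=\Bigl|\frac ad\Bigr|.$$

\begin{theo}[Dimitrov and Nyssen {\cite[Theorem 6]{DN1}}]\label{DN}
Let $\mu_1$ and $\mu'_2$ be unramified. The integer $x=\max(n_2,n_3)-n_1$ is non-negative, and at least one of the following holds:
\begin{itemize}
\item[(a)] $\gam^xv_1\otimes v_2\otimes v_3$ is a test vector;
\item[(b)] $n_1=0<n_2=n_3$, and $\gam^{n_2-1}v_1\otimes v_2\otimes v_3$ is a test vector;
\item[(c)] $n_2=0<n_1=n_3$, and $v_1\otimes\gam v_2\otimes v_3$ is a test vector;
\item[(d)] $\widetilde{V_3}$ is a quotient of $J$, $n_3=n_1+n_2$, and $v_1\otimes\gam^{n_1}v_2\otimes v_3$ is a test vector.
\end{itemize}
\end{theo}

The purpose of this note is to give a short proof of Theorem \ref{DN}, in the following sharper form.

\begin{theo}\label{main}
Let $\mu_1$ and $\mu'_2$ be unramified. Then $x\geq0$. If $n_1n_2=0$, then (a) holds. If $n_1n_2>0$, then (a) or (d) holds.
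\end{theo}

The case $n_1=n_2=0$ contains both Prasad's unramified theorem and \cite[Theorem 5]{DN1}, and we assume neither. That (b) and (c) can be dropped is already known from \cite[Theorem 4]{DN2}; our contribution is the proof.

\medskip
For two principal series, the arguments of \cite{DN1} and \cite{DN2} run through Prasad's exact sequence for $V_1\otimes V_2$. In \cite{DN1} this requires the vanishing of an ${\rm Ext}^1$ group, Waldspurger's theorem on linear forms equivariant under a torus, formulas for the translates of the new vectors, and the comparison of these formulas with a function on the open orbit in $\mathbb P^1(F)\times\mathbb P^1(F)$. Another approach, used for unitary representations by Michel and Venkatesh in their work on subconvexity \cite[\S\S3.4, 3.6]{MV}, realizes $\ell$ as a Rankin--Selberg integral and computes with Whittaker functions.

We need none of these tools. Frobenius reciprocity turns $\ell$ into a $B$-equivariant pairing $\beta$ between $V_2$ and $V_3$. Let $h_0\in V_2$ be the characteristic function of the ball $\OF\subset\mathbb P^1(F)$. A ball is a disjoint union of translates of any smaller ball, and this shows that $\beta(h_0,v_3)=0$ forces $\beta(h_0,V_3)=0$. The $B$-translates of $h_0$ span a hyperplane of $V_2$, so $\beta$ then has rank one, and $\ell$ is given by multiplication of functions. This is Lemma \ref{key}, from which each case of the theorem follows in a few lines. The only results quoted in the proof are the basic properties of principal series and Casselman's theory of new vectors, stated in \S\ref{induced} and \S\ref{new}. Theorem \ref{prasad} serves only to provide $\ell$.

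\medskip
Several ingredients are borrowed. Formula (\ref{unfold}) is the abstract form of the local Rankin--Selberg integral of \cite{J}, and evaluating it on a function of small support is a standard device of that theory, as in \cite{MV}. The decomposition of a ball is the familiar fact that $h_0$ is an eigenvector of the Hecke operator $U_\pi$. Casselman's basis is used to detect the vanishing of a linear form as it is in \cite[Lemma 3.1]{DN1}; compare \cite[Proposition 2.6]{GP}. The comparison of levels in Lemma \ref{forms} goes back to \cite{GP}. Finally, once $\ell$ is known to be given by multiplication, we obtain (d) as in \cite[\S3.2]{DN1}.

\section{Background on principal series and new vectors.}

Put $K=K_0=\GL_2(\OF)$ and, for $m\geq1$,
$$K_m=\begin{pmatrix}\OF^\times&\OF\\\pi^m\OF&1+\pi^m\OF\end{pmatrix},\qquad
P=\bigcap_mK_m=\begin{pmatrix}\OF^\times&\OF\\0&1\end{pmatrix}.$$
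We also use the matrices
$$u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\bar u(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The notation $v\sim v'$ means that $v\in\C^\times v'$.

\subsection{About induced representations.}\label{induced}

Let $\chi$ be the character of $B$ given by two quasi-characters $\mu,\mu'$ of $F^\times$. The space $\Ind_B^G\chi$ consists of the locally constant functions $f$ on $G$ with $f(bg)=(\chi\delta^{\frac12})(b)f(g)$ for $b\in B$, and $G$ acts by right translation. We recall two facts \cite[\S\S7, 9]{BH}.
\begin{itemize}
\item The pairing $\int_Kf(k)f'(k)\,dk$ is $G$-invariant and identifies $\Ind_B^G\chi^{-1}$ with the contragredient of $\Ind_B^G\chi$.
\item Either $\Ind_B^G\chi$ is irreducible, or it has two constituents, one of which has dimension one.
\end{itemize}
Since $G=BK$, a non-zero $K$-invariant function in $\Ind_B^G\chi$ vanishes nowhere.

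\subsection{New vectors and invariant linear forms.}\label{new}

Let $V$ be irreducible, admissible and infinite dimensional. Its conductor $n$ is the least integer with $V^{K_n}\neq0$. By Casselman's theorem (\cite{C}, see also \cite[\S2.2]{D}), $V^{K_n}$ is a line, spanned by a new vector $v$, and
\begin{equation}\label{casselman}
V^{K_m}=\C v\oplus\C\gam v\oplus\dots\oplus\C\gam^{m-n}v\qquad(m\geq n).
\end{equation}
The contragredient of $V$ also has conductor $n$. The infinite dimensional constituent of $\Ind_B^G\chi$ has conductor $\cond(\mu)+\cond(\mu')$, except when $\Ind_B^G\chi$ is reducible and $\mu,\mu'$ are unramified.

\begin{lemma}\label{forms}
A linear form $\psi$ on $V$ is zero in each of the following situations:
\begin{itemize}
\item[(i)] $\psi$ is $K_m$-invariant for some $m<n$;
\item[(ii)] $\psi$ is $K_n$-invariant and $\psi(v)=0$;
\item[(iii)] $\psi$ is $P$-invariant and $\psi(\gam^jv)=0$ for all $j\geq0$.
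\end{itemize}
\end{lemma}

\begin{proof}
By averaging, a linear form invariant under a compact subgroup $H$ is determined by its restriction to $V^H$. This gives (i) and (ii). For $m\geq1$, every element of $K_m$ is congruent modulo $\pi^m$ to an element of $P$. Hence $V^P=\bigcup_mV^{K_m}$ by smoothness, and (iii) follows from (\ref{casselman}).
\end{proof}

\subsection{Balls as functions on $G$.}

From now on $\mu_1$ and $\mu'_2$ are unramified, so that $n_1=\cond(\mu'_1)$ and $n_2=\cond(\mu_2)$.

The maps $t\mapsto B\bar u(t)$ and $t\mapsto Bwu(t)$ are the two affine charts of $B\backslash G=\mathbb P^1(F)$. A matrix with bottom row $(c,d)$ has coordinate $c/d$ in the first and $d/c$ in the second. For $r\in\Z$, define
\begin{itemize}
\item $f_r\in V_1$ to be $1$ on $\bar u(\pi^r\OF)$ and $0$ outside $B\bar u(\pi^r\OF)=\{|c|\leq|\pi^rd|\}$;
\item $h_r\in V_2$ to be $1$ on $wu(\pi^r\OF)$ and $0$ outside $Bwu(\pi^r\OF)=\{|d|\leq|\pi^rc|\}$.
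\end{itemize}
The identities $\bar u(t)\gam=\gam\bar u(t/\pi)$ and $u(t)\gam=\gam u(\pi t)$ give
\begin{equation}\label{dilate}
\gam f_r\sim f_{r+1},\qquad\gam h_r\sim h_{r-1}.
\end{equation}
Cutting a ball into smaller balls gives, for $s\geq r$,
\begin{equation}\label{cut}
f_r=\sum_{t\in\pi^r\OF/\pi^s\OF}\bar u(t)f_s,\qquad
h_r=\sum_{t\in\pi^r\OF/\pi^s\OF}u(t)h_s.
\end{equation}

\begin{lemma}\label{balls}
\begin{itemize}
\item[(i)] Let $m\geq\max(n_1,1)$. Then $K_m$ fixes $f_m$. If $n_1>0$, then $f_m\sim\gam^{m-n_1}v_1$. If $n_1=0$, then $f_m\in\C\gam^{m-1}v_1+\C\gam^mv_1$.
\item[(ii)] Let $m\geq\max(n_2,1)$. Then $K_m$ fixes $h_0$. If $n_2>0$, then $h_0\sim v_2$. If $n_2=0$, then $h_0\in\C v_2+\C\gam v_2$.
\item[(iii)] Every $h\in V_2$ with $h(1)=0$ is a linear combination of $B$-translates of $h_0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the support of $f_m$ is $BK_m$, and $\chi_1\delta^{\frac12}$ is trivial on $B\cap K_m$. So $V_1$ contains a function with this support which equals $1$ on $K_m$. It is fixed by $K_m$, and it is $f_m$ because $\bar u(\pi^m\OF)\subset K_m$. The same argument applies in (ii), where the support of $h_0$ is $BwK_m$ and $\chi_2\delta^{\frac12}$ is trivial on $B\cap wK_mw^{-1}$. The other assertions of (i) and (ii) follow from (\ref{casselman}) at level $\max(n_i,1)$ and from (\ref{dilate}).

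If $h(1)=0$, then $h$ vanishes near the only point missed by the second chart. Thus $t\mapsto h(wu(t))$ is locally constant with compact support, and $h$ is a linear combination of functions $u(t)h_r\sim u(t)\gam^{-r}h_0$.
\end{proof}

\section{Going down to the Borel subgroup.}

\subsection{From $\ell$ to $\beta$.}

For $h\in V_2$ and $v\in V_3$, the smooth linear form $\ell(\bullet\otimes h\otimes v)$ on $V_1$ is represented by a function in $\Ind_B^G\chi_1^{-1}$. Let $\beta(h,v)$ be its value at $1$. By invariance of $\ell$, its value at $g$ is $\beta(gh,gv)$. Therefore
\begin{equation}\label{equiv}
\beta(bh,bv)=(\chi_1^{-1}\delta^{\frac12})(b)\,\beta(h,v)\qquad(b\in B),
\end{equation}
\begin{equation}\label{unfold}
\ell(f\otimes h\otimes v)=\int_Kf(k)\,\beta(kh,kv)\,dk\qquad(f\in V_1).
\end{equation}
As $\mu_1$ is unramified, (\ref{equiv}) shows that the bilinear form $\beta$ is $P$-invariant.

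\subsection{From $\beta$ to the product of functions.}

Let $\Psi:V_1\otimes V_2\to\widetilde{V_3}$ be the $G$-homomorphism given by $\Psi(f\otimes h)=\ell(f\otimes h\otimes\bullet)$, and put
$$N=\max(n_1,n_2,n_3,1).$$
Note that the pointwise product $fh$ of $f\in V_1$ and $h\in V_2$ lies in $J$.

\begin{lemma}\label{key}
Suppose that $\ell(f_N\otimes h_0\otimes v_3)=0$. Then $\widetilde{V_3}$ is a quotient of $J$, and $\Psi(f\otimes h)\neq0$ whenever the function $fh$ vanishes somewhere but not everywhere.
\end{lemma}

\begin{proof}
For $f_N\otimes h_0\otimes v_3$, the integrand in (\ref{unfold}) is left invariant by $B\cap K$, right invariant by $K_N$, and zero outside the open set $(B\cap K)K_N$. The integral is thus a positive multiple of $\beta(h_0,v_3)$, and so $\beta(h_0,v_3)=0$.

Let $j\geq0$. Since $u(\OF)$ fixes $v_3$, (\ref{cut}) gives
$$0=\beta(h_0,v_3)=\sum_{t\in\OF/\pi^j\OF}\beta\bigl(u(t)h_j,v_3\bigr)=|\pi|^{-j}\beta(h_j,v_3).$$
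Acting by $\gam^j$, we get $\beta(h_0,\gam^jv_3)=0$ from (\ref{dilate}) and (\ref{equiv}). The linear form $\beta(h_0,\bullet)$ is $P$-invariant, so it is zero by Lemma \ref{forms}(iii). By (\ref{equiv}) and Lemma \ref{balls}(iii), $\beta(h,\bullet)=0$ whenever $h(1)=0$. In other words
$$\beta(h,v)=h(1)\lambda(v)$$
for some linear form $\lambda$ on $V_3$.

Now (\ref{equiv}) reads $\lambda(bv)=(\chi_1\chi_2)^{-1}(b)\lambda(v)$. This says that $g\mapsto\lambda(gv)$ belongs to $\Ind_B^G(\chi_1^{-1}\chi_2^{-1}\delta^{-\frac12})$, the contragredient of $J$. Hence
$$\theta:J\longrightarrow\widetilde{V_3},\qquad\theta(\phi)(v)=\int_K\phi(k)\lambda(kv)\,dk$$
is a $G$-homomorphism, and (\ref{unfold}) becomes $\Psi(f\otimes h)=\theta(fh)$. In particular $\theta$ is non-zero, hence surjective. By \S\ref{induced} its kernel is zero or a $G$-stable line. A function spanning a $G$-stable line vanishes nowhere, which proves the last assertion.
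\end{proof}

\section{Going back to new vectors : proof of Theorem \ref{main}.}

The characters $\omega_1$ and $\omega_2$ have conductors $n_1$ and $n_2$, and $\omega_3$ has conductor at most $n_3$. Since their product is trivial,
$$n_1\leq\max(n_2,n_3)\qquad\text{and}\qquad n_2\leq\max(n_1,n_3).$$
It follows that $x\geq0$, that $x+n_1=\max(n_1,n_2,n_3)$, and that this maximum is $n_3$ if $n_1n_2=0$. We shall use Lemma \ref{forms}(ii) in the following form:
\begin{equation}\label{crit}
\text{if $K_{n_3}$ fixes $f$ and $h$, and $\Psi(f\otimes h)\neq0$, then $f\otimes h\otimes v_3$ is a test vector.}
\end{equation}

\subsection{The case where both principal series are ramified.}\label{both}

Here $\gam^xv_1\sim f_N$ and $v_2\sim h_0$. If (a) fails, Lemma \ref{key} applies, and $\widetilde{V_3}$ is a quotient of $J$. The two quasi-characters inducing $J$ have conductors $n_2>0$ and $n_1>0$, so $n_3=n_1+n_2$ by \S\ref{new}. The product of $v_1\sim f_{n_1}$ and $\gam^{n_1}v_2\sim h_{-n_1}$ is non-zero exactly where $|c|=|\pi^{n_1}d|$. Thus $\Psi(v_1\otimes\gam^{n_1}v_2)\neq0$ by Lemma \ref{key}, and (d) follows from (\ref{crit}).

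\subsection{The case where $n_1>0$ and $n_2=0$.}

Here $N=n_3$ and $\gam^xv_1\sim f_N$. By (\ref{crit}), (a) will follow from $\Psi(f_N\otimes v_2)\neq0$.

Suppose that $f_N\otimes v_2$ lies in $\ker\Psi$, which is a $G$-stable subspace. Since $\bar u(\pi^{N-1}\OF)$ fixes $v_2$, (\ref{cut}) shows that $f_{N-1}\otimes v_2\in\ker\Psi$. Acting by $\gam$ gives $f_N\otimes\gam v_2\in\ker\Psi$. Hence $f_N\otimes h_0\in\ker\Psi$ by Lemma \ref{balls}(ii), and Lemma \ref{key} applies. As $v_2$ vanishes nowhere, the product $f_Nv_2$ has the same zeros as $f_N$. So $\Psi(f_N\otimes v_2)\neq0$, a contradiction.

\subsection{The case where $n_1=0$.}

The same argument, with the two charts exchanged, proves that
\begin{equation}\label{mirror}
\Psi(\gam^Nv_1\otimes h_0)\neq0.
\end{equation}
Indeed, suppose that $\gam^Nv_1\otimes h_0\in\ker\Psi$. Acting by $\gam^{-1}$ gives $\gam^{N-1}v_1\otimes h_1\in\ker\Psi$. Since $u(\OF)$ fixes $\gam^{N-1}v_1$, (\ref{cut}) shows that $\gam^{N-1}v_1\otimes h_0\in\ker\Psi$. Hence $f_N\otimes h_0\in\ker\Psi$ by Lemma \ref{balls}(i). As $\gam^Nv_1$ vanishes nowhere, Lemma \ref{key} gives $\Psi(\gam^Nv_1\otimes h_0)\neq0$, a contradiction.

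If $n_2>0$, then $h_0\sim v_2$ and $x=N=n_3$, so (a) follows from (\ref{mirror}) and (\ref{crit}).

If $n_2=0$, consider for $r\geq0$ the $K_r$-invariant linear form $\psi_r=\Psi(\gam^rv_1\otimes v_2)$. By Lemma \ref{balls}(ii), the form in (\ref{mirror}) is a linear combination of $\psi_N$ and $\gam\psi_{N-1}$. So $\psi_N$ and $\psi_{N-1}$ are not both zero.
\begin{itemize}
\item Let $n_3>0$. Then $x=N=n_3$, and $\psi_{N-1}=0$ by Lemma \ref{forms}(i). Thus $\psi_N\neq0$, and (a) follows from (\ref{crit}).
\item Let $n_3=0$, so that $x=0$ and $N=1$. If (a) failed, the $K$-invariant forms $\psi_0$, $\ell(\bullet\otimes v_2\otimes v_3)$ and $\ell(v_1\otimes\bullet\otimes v_3)$ would all be zero by Lemma \ref{forms}(ii). We would then have
$$\psi_1(v_3)=\ell(\gam v_1\otimes v_2\otimes v_3)=0,\qquad
\psi_1(\gam v_3)=\ell(v_1\otimes\gam^{-1}v_2\otimes v_3)=0.$$
Since $v_3$ and $\gam v_3$ span $V_3^{K_1}$, this would give $\psi_1=0$ as well, a contradiction.
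\end{itemize}
This proves Theorem \ref{main}, and with it Theorem \ref{DN}. \hfill$\Box$

\begin{rem}
Alternative (d) cannot be removed. Suppose that $n_1n_2>0$ and that there is a surjection $\theta:J\to\widetilde{V_3}$. The invariant form $f\otimes h\otimes v\mapsto\theta(fh)(v)$ is non-zero, because $\theta(f_{n_1}h_{-n_1})\neq0$ as in \S\ref{both}. By Theorem \ref{prasad} it is proportional to $\ell$. But $f_Nh_0=0$, so (a) fails. Hence (a) fails if, and only if, $n_1n_2>0$ and $\widetilde{V_3}$ is a quotient of $J$.
\end{rem}

\begin{thebibliography}{DN2}

\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, {\it The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem[C]{C} W. Casselman, {\it On some results of Atkin and Lehner}, Math. Ann. 201 (1973), 301--314.

\bibitem[D]{D} P. Deligne, {\it Formes modulaires et repr\'esentations de $\GL(2)$}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 55--105.

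\bibitem[DN1]{DN1} M. Dimitrov and L. Nyssen, {\it Test vectors for trilinear forms : the case of two principal series}, arXiv:0810.1807 (2008).

\bibitem[DN2]{DN2} M. Dimitrov and L. Nyssen, {\it Test vectors for trilinear forms when at least one representation is not supercuspidal}, Manuscripta Math. 133 (2010), 479--504. Numbering as in arXiv:1005.0724.

\bibitem[GP]{GP} B. H. Gross and D. Prasad, {\it Test vectors for linear forms}, Math. Ann. 291 (1991), 343--355.

\bibitem[J]{J} H. Jacquet, {\it Automorphic forms on $\GL(2)$, Part II}, Lecture Notes in Math. 278, Springer, 1972.

\bibitem[MV]{MV} P. Michel and A. Venkatesh, {\it The subconvexity problem for $\GL_2$}, Publ. Math. IH\'ES 111 (2010), 171--271.

\bibitem[P]{P} D. Prasad, {\it Trilinear forms for representations of $\GL(2)$ and local $\varepsilon$-factors}, Compositio Math. 75 (1990), 1--46.

\end{thebibliography}

\end{document}
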